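\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{I}}

\begin{document}

\title[Numerically trivial automorphisms of elliptic surfaces]{On the numerically trivial automorphisms of elliptic surfaces with $\chi(S)>0$ and $p_g(S)>0$: a short proof}
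\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Catanese, Liu and Sch\"utt on the group $\Aut_\QQ(S)$ of numerically trivial automorphisms of a properly elliptic surface with $\chi(S)>0$ and $p_g(S)>0$. The structure of the group and the criteria for its triviality follow from counting fixed points on $S$. All the examples come from one construction, which shows that every $2$-generated finite abelian group is the full group $\Aut_\QQ(S)$ of such a surface. This removes a square-freeness hypothesis from the original theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An automorphism of a compact complex manifold $X$ is called \textbf{numerically trivial} if it induces the identity on $H^*(X,\QQ)$. These automorphisms form a group $\Aut_\QQ(X)$, which has finitely many connected components when $X$ is K\"ahler \cite{Lie78,Fuj78}.

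We consider minimal projective surfaces $S$ of Kodaira dimension $1$, the \emph{properly elliptic} surfaces, with $\chi(S):=\chi(\sO_S)>0$ and $p_g(S)>0$. For these, $\Aut_\QQ(S)$ was asserted to be trivial in \cite{Pe80,Cai09}. Catanese, Liu and Sch\"utt discovered that it can be arbitrarily large, and determined its structure \cite[Theorem 1.1]{CLS24}. Building on that work, Catanese and Sch\"utt treated non-algebraic K\"ahler surfaces \cite{CS26}.

This note reproves \cite[Theorem 1.1]{CLS24} in a sharper form, without using any result of these papers. The other theorems of \cite{CLS24}, on numerical bounds, on the case $p_g=0$ and on integral cohomology, are not discussed.

\subsection{Main ideas and tools: fixed points and rotations of polygons}

Let $f\colon S\to B$ be the pluricanonical elliptic fibration, $J(S)$ its Jacobian surface, and $\MW(J(S))$ the Mordell--Weil group.

The first task is to show that $\Aut_\QQ(S)$ acts trivially on $B$. In \cite[\S5.3]{CLS24} this is done in three cases. The last one transfers numerical triviality to $J(S)$ by a theorem of Dolgachev and Martin \cite{DM22}, and then uses the uniqueness part of the Torelli theorem for K3 surfaces. We work on $S$ itself: if the action on $B$ were nontrivial, the fixed locus would lie in two fibres, and its Euler number would be too small. An invariant $2$-form then confines the fixed points to the critical locus of $f$. All the restrictions on $\Aut_\QQ(S)$ follow, with no base change and no lattice theory of torsion sections.

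The tools here are old. The local argument with the $2$-form and the holomorphic fixed point count are those used for symplectic automorphisms of K3 surfaces \cite{Nik79,Muk88}. A fibre by fibre analysis of the action appears in \cite{Cai09}. That a fibre preserving automorphism fixing the $2$-forms is a translation is \cite[Lemma 2.9]{DL23}.

The second task is to produce examples. We keep the idea of \cite[\S\S6--7]{CLS24}, which generalizes a construction of Kond\=o \cite{Kon86}: pull back an elliptic modular surface along an abelian cover, and divide by the deck transformations composed with translations. We make two changes. First, numerical triviality is tested on fibre components alone (Lemma \ref{lem:criterion}), so neither generators of the N\'eron--Severi group nor the transcendental cohomology have to be examined. Second, the local monodromies of the cover may lie \emph{outside} the group to be realized. This removes the splitting condition of \cite{CLS24}, the modular surfaces of intermediate level, and the separate treatment of small groups.

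\subsection{Main result}

\begin{thm}\label{thm:main}
Let $f\colon S\to B$ be a properly elliptic surface with $\chi(S)>0$ and $p_g(S)>0$.
\begin{enumerate}
\item[(i)] Every element of $\Aut_\QQ(S)$ is the translation by a torsion section of $J(S)$. The group thus embeds in $\MW(J(S))_\tor$, and it is isomorphic to $\ZZ/d\ZZ\oplus\ZZ/da\ZZ$ for some positive integers $d,a$.
\item[(ii)] For all positive integers $d,a$, some surface of this kind has
$$\Aut_\QQ(S)\cong\ZZ/d\ZZ\oplus\ZZ/da\ZZ.$$
\item[(iii)] If $f$ has an additive fibre, or if no multiple fibre has reducible support, then $\Aut_\QQ(S)=\{\id\}$. This covers fibrations whose multiple fibres all have smooth support, hence those without multiple fibres and those with a section.
\item[(iv)] If $f$ is isotrivial, then $\Aut_\QQ(S)=\{\id\}$.
\end{enumerate}
\end{thm}

In \cite{CLS24}, the isomorphism in (ii) is obtained for square-free $a$, and an inclusion for arbitrary $a$. The formulation of (iii) in terms of reducible support is that of \cite[Theorem 1.2]{CS26}.

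\subsection{Organization of the paper}

Section \ref{s:prel} lists the classical facts that we need. Section \ref{s:fix} locates the fixed points, and Section \ref{s:constr} constructs the examples. The four parts of the theorem are deduced in Section \ref{s:proof}.

\begin{convention}
The ground field is $\CC$. We write $e$ for the topological Euler number and $Z^\sigma$ for the fixed locus of $\sigma$ on $Z$. A fibre of type ${}_m\I_n$ with $m,n\geq1$ is called a \emph{cycle}. Multiple fibres count as singular fibres.
\end{convention}

\section{Notation and preliminaries}\label{s:prel}

In this section and the next, $f\colon S\to B$ is as in Theorem \ref{thm:main}.

\subsection{The elliptic fibration}

We use Kodaira's list of singular fibres and the standard formulae for elliptic surfaces \cite[Chapter V]{BHPV}. The fibres not of type ${}_m\I_n$ $(m\geq 1,\ n\geq0)$ are called \emph{additive}; they are never multiple. We have $q(S)=g(B)$ and
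\begin{equation}\label{eq:euler}
12\chi(S)=e(S)=\sum_{F\text{ singular}}e(F).
\end{equation}
If $m_iF_i'$ are the multiple fibres, the canonical bundle formula gives
\begin{equation}\label{eq:can}
|K_S|=f^*|K_B+L|+\sum_i(m_i-1)F_i',\qquad \deg L=\chi(S).
\end{equation}

Every automorphism $\sigma$ of $S$ induces an automorphism $\sigma_B$ of $B$. The generic fibre of $f$ is a torsor under that of $J(S)$, and birational self-maps of $S$ are biregular. This identifies $\MW(J(S))$ with the group of those $\sigma$ which have $\sigma_B=\id$ and restrict to translations on the smooth fibres. We call them \emph{translations} of $S$.

\subsection{Fixed point formulae}

The group $\Aut_\QQ(S)$ is finite. Indeed, it has finitely many components, and its identity component is an abelian variety acting with finite stabilizers, because $S$ is not ruled. If this had positive dimension, $S$ would carry a vector field without zeros, contrary to $e(S)>0$.

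Let $\id\neq\sigma\in\Aut_\QQ(S)$. Having finite order, $\sigma$ can be linearized near each fixed point $x$; in particular $d\sigma_x\neq\id$. Moreover,
\begin{equation}\label{eq:comp}
\sigma(\Theta)=\Theta\quad\text{for every component $\Theta$ of a reducible fibre,}
\end{equation}
since $\sigma(\Theta)\cdot\Theta=\Theta^2<0$.

For an automorphism of finite order of a projective algebraic set, the topological Lefschetz formula equates the Euler number of the fixed locus with the alternating sum of the traces on rational cohomology. Apply it to $S$ and to an invariant fibre $F$ with $n(F)$ components. By \eqref{eq:comp} we get
\begin{equation}\label{eq:top}
e(S^\sigma)=e(S),\qquad e(F^\sigma)=1-\tr\big(\sigma\,|\,H^1(F,\QQ)\big)+n(F).
\end{equation}

In the holomorphic Lefschetz formula \cite[Theorem 4.6]{AS68}, a fixed curve $E$ contributes a linear combination of $1-g(E)$ and $E^2$. By the Hodge decomposition, $\sigma$ acts trivially on $H^*(S,\sO_S)$. So if all curves in $S^\sigma$ are elliptic of self-intersection zero, the formula reads
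\begin{equation}\label{eq:hol}
\chi(S)=\sum_{x\in S^\sigma\text{ isolated}}\frac1{\det(1-d\sigma_x)}.
\end{equation}

\subsection{The modular surface of level $N$}\label{ss:modular}

For $N\geq3$, let $X(N)\to B(N)$ be the elliptic modular surface attached to $\Gamma(N)$ \cite[\S\S4--5]{Shi72}. Its singular fibres lie over the cusps and are of type $\I_N$. The points $(k\tau+l)/N$ of $\CC/(\ZZ\tau+\ZZ)$ define a group of sections
$$A=(\ZZ/N\ZZ)^2,$$
which injects into each smooth fibre. There are no other torsion sections, since a vector of $(\QQ/\ZZ)^2$ fixed by the monodromy group $\Gamma(N)$ is killed by $N$.

Orient the $N$-gon over each cusp $b$. Translation by $P\in A$ rotates it by $v_b(P)$ steps, where $v_b\colon A\to\ZZ/N\ZZ$ is a homomorphism. We have:
\begin{equation}\label{eq:cusps}
\text{the maps $\pm v_b$ are exactly the surjective homomorphisms } A\to\ZZ/N\ZZ.
\end{equation}
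Indeed, near the cusp $\infty$ the family is $\CC^*/t^{N\ZZ}$ with $t=\exp(2\pi i\tau/N)$. The section $(k,l)$ is $t^k\exp(2\pi il/N)$, so $v_\infty(k,l)=\pm k$. The group $\SL_2(\ZZ)$ acts compatibly on $X(N)$ and on $A$, and it is transitive both on the cusps and on the surjections.

The surjections $(k,l)\mapsto k+jl$, for $j\in\ZZ/N\ZZ$, are distinct up to sign. Hence there are at least $N$ cusps.

\section{Fixed points and the action on the base}\label{s:fix}

Fix $\id\neq\sigma\in\Aut_\QQ(S)$. The hypothesis $p_g(S)>0$ gives the following local information.

\begin{lem}\label{lem:local}
Suppose that $B\cong\PP^1$ or that $\sigma_B=\id$. If $x\in S^\sigma$ lies on a non-multiple fibre, then $d\sigma_x$ has eigenvalues $\lambda,\lambda^{-1}$ for a root of unity $\lambda\neq1$. In particular, $x$ is isolated in $S^\sigma$.
\end{lem}

\begin{proof}
All holomorphic $2$-forms on $S$ are $\sigma$-invariant. If $B\cong\PP^1$, the nonempty system $|K_B+L|$ has no base points, so by \eqref{eq:can} one of these forms is nonzero at $x$. If $\sigma_B=\id$, take any $2$-form $\omega\neq0$ and a coordinate $t$ centred at $f(x)$. By \eqref{eq:can}, the invariant form $\omega/f^*t^k$ is holomorphic and nonzero at $x$ for a suitable $k$. In both cases $\det d\sigma_x=1$. The claim follows because $d\sigma_x$ has finite order and is not the identity.
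\end{proof}

\begin{prop}\label{prop:base}
We have $\sigma_B=\id$.
\end{prop}

\begin{proof}
Suppose not. Since $H^1(B,\QQ)$ injects into $H^1(S,\QQ)$, the automorphism $\sigma_B$ is numerically trivial, so it has exactly $2-2g(B)$ fixed points. It has at least one, because $e(S^\sigma)=e(S)>0$. Thus $B\cong\PP^1$, and $S^\sigma$ lies in two invariant fibres $F_1,F_2$, with $n_1\geq n_2$ components, say.

By Zariski's lemma, the components of $F_1$, all but one component of $F_2$, and an ample class are linearly independent in $H^{1,1}(S)$. As $q(S)=0$, this gives
\begin{equation}\label{eq:h11}
n_1+n_2\leq h^{1,1}(S)=e(S)-2-2p_g(S)\leq e(S)-4.
\end{equation}
On the other hand $b_1(F_i)\leq2$, so $e(F_i^\sigma)\leq n_i+3$ by \eqref{eq:top}. Hence
$$24\leq12(1+p_g(S))=e(S)=e(F_1^\sigma)+e(F_2^\sigma)\leq 2n_1+6,$$
that is, $n_1\geq9$.

An additive fibre with more than three components has a smooth rational component which meets three others in three distinct points. By \eqref{eq:comp}, $\sigma$ would fix these points, and hence this whole component, contrary to Lemma \ref{lem:local}. So $F_1$ is a cycle. Its $n_1\geq3$ components are all preserved, so $\sigma$ acts trivially on $H^1(F_1,\QQ)=\QQ$, and $e(F_1^\sigma)=n_1$. Now $e(S)\leq n_1+n_2+3$, which contradicts \eqref{eq:h11}.
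\end{proof}

\begin{cor}\label{cor:crit}
Every fixed point of $\sigma$ is a critical point of $f$.
\end{cor}

\begin{proof}
Suppose that $x\in S^\sigma$ and $df_x\neq0$. Then the fibre through $x$ is not multiple. Since $f\circ\sigma=f$, the covector $df_x$ is invariant, so $d\sigma_x$ has the eigenvalue $1$. This contradicts Lemma \ref{lem:local}.
\end{proof}

\section{The main construction}\label{s:constr}

We first decide which translations are numerically trivial.

\begin{lem}\label{lem:criterion}
Let $f\colon S\to B$ be as in Theorem \ref{thm:main}. A translation $\sigma$ of finite order is numerically trivial if and only if it preserves every fibre component.
\end{lem}

\begin{proof}
Necessity is \eqref{eq:comp}. For the converse, let $V\subset S$ be the union of the smooth fibres. A translation acts trivially on the cohomology of each of them. By the Leray spectral sequence, $\sigma$ is therefore unipotent on $H^*(V,\QQ)$. The kernel of $H^k(S,\QQ)\to H^k(V,\QQ)$ is zero for $k\leq1$, and is spanned by classes of fibre components for $k=2$. So $\sigma$ is unipotent on $H^k(S,\QQ)$ for $k\leq2$, hence trivial there, as it has finite order. Poincar\'e duality gives the remaining degrees.
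\end{proof}

\begin{construction}\label{constr}
Let $N\geq5$, write $X\to B$ for $X(N)\to B(N)$, and let $G\subseteq A$ be any subgroup.

(1) For each cusp $b$, put $m_b=|v_b(G)|$. Choose $Q_b\in A$ with $v_b(Q_b)=1$, and set $\gamma_b=(N/m_b)Q_b$. Both $\gamma_b$ and $v_b(\gamma_b)$ have order $m_b$, so
\begin{equation}\label{eq:gamma}
v_b\text{ maps $\langle\gamma_b\rangle$ isomorphically onto }v_b(G).
\end{equation}
Choose a point $b_0\in B$ which is not a cusp, and set $\gamma_{b_0}=-\sum_{b\text{ cusp}}\gamma_b$. At all other points set $\gamma_b=0$.

(2) Let $H\subseteq A$ be generated by the $\gamma_b$. Their sum is zero, so Riemann's existence theorem gives a connected Galois cover $C\to B$ with group $H$ and local monodromy $\gamma_b$ at each $b$.

(3) Let $Y$ be the minimal resolution of $X\times_BC$. Above a node of the fibre $X_b$, the fibre product has local equation $xy=s^{m_b}$. Hence $Y\to C$ is relatively minimal, and for $c$ above a cusp $b$ the fibre $Y_c$ is an $Nm_b$-gon. It is obtained from $X_b$ by inserting a chain of $m_b-1$ curves at each node. All other fibres are smooth.

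(4) The group $A\times H$ acts on $X\times_BC$ by $(P,h)(x,c)=(x+P,\,hc)$, and so it acts on $Y$. We define
$$\Delta=\{(h,h)\mid h\in H\},\qquad f\colon S=Y/\Delta\longrightarrow C/H=B.$$
\end{construction}

\begin{prop}\label{prop:constr}
The surface $S$ is properly elliptic, with $\chi(S)>0$, $p_g(S)>0$ and $J(S)=X$. Translation by $P\in A$ is numerically trivial on $S$ if and only if $v_b(P)\in v_b(G)$ for every cusp $b$.
\end{prop}

\begin{proof}
Let $c\in C$ lie above $b\in B$. The stabilizer of $Y_c$ in $A\times H$ is $A\times\langle\gamma_b\rangle$, and an element $(P,h)$ of it acts on $X_b\times\{c\}$ as $P$ does. If $b$ is not a cusp, it thus translates $Y_c=X_b$ by $P$. If $b$ is a cusp, then
\begin{equation}\label{eq:rot}
(P,h)\text{ rotates the polygon $Y_c$ by $v_b(P)/N$ of a full turn,}
\end{equation}
because a symmetry of this polygon is determined by its effect on the $N\geq3$ original sides. An automorphism inducing a nontrivial rotation has no fixed point on $Y_c$. Since $v_b$ is injective on $\langle\gamma_b\rangle$, we conclude that $\Delta$ acts freely on $Y$.

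Therefore $S$ is smooth and projective, and $f$ is a relatively minimal elliptic fibration. We have
$$12\chi(S)=\frac{e(Y)}{|H|}=\frac1{|H|}\sum_{b\text{ cusp}}\frac{|H|}{m_b}\,Nm_b\geq N^2>24.$$
So $\chi(S)\geq3$ and $p_g(S)\geq2$. By the canonical bundle formula, $K_S$ is numerically a positive multiple of a fibre, and $S$ is properly elliptic. The generic fibre of $f$ is the twist of that of $X$ by a cocycle of translations. Hence $J(S)=X$, and translation by $P\in A$ on $S$ is induced by $(P,0)$.

Away from the cusps, the fibres of $f$ are irreducible. Over a cusp $b$, the components correspond to the orbits of $\langle(\gamma_b,\gamma_b)\rangle$ on the sides of $Y_c$. By \eqref{eq:rot}, the element $(P,0)$ preserves each orbit if and only if $v_b(P)\in v_b(\langle\gamma_b\rangle)$. Now apply \eqref{eq:gamma} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{rmk}
One cannot always take $\gamma_b\in G$. For $N=8$, $G=\langle(2,0)\rangle\cong\ZZ/4\ZZ$ and $v_b(k,l)=2k+l$, the surjection $G\to v_b(G)\cong\ZZ/2\ZZ$ does not split. This is the source of the square-freeness hypothesis in \cite{CLS24}. The element $\gamma_b=(0,4)$ lies outside $G$ and satisfies \eqref{eq:gamma}.
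\end{rmk}

\section{Numerically trivial automorphisms -- Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}

Let $\id\neq\sigma\in\Aut_\QQ(S)$. By Proposition \ref{prop:base} and Corollary \ref{cor:crit}, $\sigma$ preserves every smooth fibre and has no fixed point on it. So it acts there as a nonzero translation. The finite group $\Aut_\QQ(S)$ thus lies in $\MW(J(S))_\tor$, and it injects into the translation group of any smooth fibre. A finite subgroup of an elliptic curve has the form $\ZZ/d\ZZ\oplus\ZZ/da\ZZ$. \qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Choose a multiple $N\geq5$ of $da$, embed $G=\ZZ/d\ZZ\oplus\ZZ/da\ZZ$ in $A$, and let $S$ be given by Construction \ref{constr}. Since $\MW(X)_\tor=A$, part (i) and Proposition \ref{prop:constr} give
$$\Aut_\QQ(S)=\{P\in A\mid v_b(P)\in v_b(G)\text{ for every cusp }b\}.$$
This group contains $G$. If $P\notin G$, then, as characters of $A/G$ separate points, there is a homomorphism $u\colon A\to\ZZ/N\ZZ$ with $u(G)=0$ and $u(P)\neq0$. Write $u(k,l)=\alpha k+\beta l$ with integers $\alpha,\beta$, and let $r=\gcd(\alpha,\beta)$. Then $u$ is $r$ times a surjection, so $u=\pm rv_b$ for some cusp $b$, by \eqref{eq:cusps}. Now $r$ kills $v_b(G)$ but not $v_b(P)$, whence $v_b(P)\notin v_b(G)$. Thus $\Aut_\QQ(S)=G$. \qed

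\subsection{Proof of Theorem \ref{thm:main} (iii)}

Let $\id\neq\sigma\in\Aut_\QQ(S)$. By Proposition \ref{prop:base} and \eqref{eq:comp}, $\sigma$ preserves every fibre component.

An additive fibre has a component of multiplicity one, and the non-critical points of $f$ on it form an affine line. An automorphism of finite order of the affine line has a fixed point. By Corollary \ref{cor:crit}, there is therefore no additive fibre.

Suppose now that every multiple fibre has irreducible support. For each singular fibre $F$, formula \eqref{eq:top} gives
$$e(F^\sigma)-e(F)=b_1(F)-\tr\big(\sigma\,|\,H^1(F,\QQ)\big)\geq0.$$
By Corollary \ref{cor:crit} and \eqref{eq:euler}, these differences add up to $e(S^\sigma)-e(S)=0$. So $\sigma$ acts trivially on each $H^1(F,\QQ)$. This determines the fixed locus:
\begin{itemize}
\item On a fibre with smooth support, $\sigma$ is a translation. It fixes either nothing or an elliptic curve of self-intersection zero.
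\item On a cycle, $\sigma$ fixes each node and preserves both branches through it. The nodes are the only fixed points, and the eigenvalues at each node have the form $\lambda,\lambda^{-1}$ with $\lambda\neq1$. For a non-multiple cycle, this follows from Corollary \ref{cor:crit} and Lemma \ref{lem:local}. A multiple cycle is irreducible, so $\sigma$ lifts to $z\mapsto\lambda z$ on its normalization, with $0$ and $\infty$ above the node $x$. The eigenvalues at $x$ are then $\lambda,\lambda^{-1}$, and $\lambda\neq1$ because $d\sigma_x\neq\id$.
\end{itemize}
By \eqref{eq:euler} there are $12\chi(S)$ nodes in all. Hence \eqref{eq:hol} yields
$$\chi(S)=\sum_{x\text{ node}}\frac1{|1-\lambda_x|^2}\geq\frac{12\chi(S)}4=3\chi(S),$$
which contradicts $\chi(S)>0$. \qed

\subsection{Proof of Theorem \ref{thm:main} (iv)}

By \eqref{eq:euler}, some fibre has singular support. The $j$-invariant has a pole at every cycle, so in an isotrivial fibration this fibre is additive. Part (iii) applies. \qed

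\begin{thebibliography}{BHPV}

\bibitem[AS68]{AS68} M.~F. Atiyah, I.~M. Singer, \emph{The index of elliptic operators III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Cai09]{Cai09} J.-X. Cai, \emph{Automorphisms of elliptic surfaces, inducing the identity in cohomology}, J. Algebra \textbf{322} (2009), 4228--4246.

\bibitem[CLS24]{CLS24} F.~Catanese, W.~Liu, M.~Sch\"utt, \emph{On the numerically and cohomologically trivial automorphisms of elliptic surfaces II: $\chi(S)>0$}, arXiv:2412.17033.

\bibitem[CS26]{CS26} F.~Catanese, M.~Sch\"utt, \emph{Numerically trivial automorphisms of elliptic surfaces III: the non-algebraic case}, arXiv:2607.19882.

\bibitem[DM22]{DM22} I.~Dolgachev, G.~Martin, \emph{Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics}, arXiv:2101.05246.

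\bibitem[DL23]{DL23} J.~Du, W.~Liu, \emph{On symplectic automorphisms of elliptic surfaces acting on $\mathrm{CH}_0$}, arXiv:2103.03052.

\bibitem[Fuj78]{Fuj78} A.~Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem[Kon86]{Kon86} S.~Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. \textbf{12} (1986), 191--282.

\bibitem[Lie78]{Lie78} D.~Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem[Muk88]{Muk88} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem[Nik79]{Nik79} V.~V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979), 75--137.

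\bibitem[Pe80]{Pe80} C.~A.~M. Peters, \emph{On automorphisms of compact K\"ahler surfaces}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979, Sijthoff \& Noordhoff, 1980, 249--267.

\bibitem[Shi72]{Shi72} T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\end{thebibliography}

\end{document}
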